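\documentclass[12pt,british,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,lmodern}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BK}{\mathbb{K}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\Db}{\mathsf{D}^{\mathrm{b}}}
\newcommand{\Dsg}{\mathsf{D}_{\mathrm{sg}}}
\newcommand{\Ksp}{K_{0}^{\mathrm{sp}}}
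\newcommand{\rmod}{\operatorname{\mathsf{mod}}}
\newcommand{\proj}{\operatorname{\mathsf{proj}}}
\newcommand{\add}{\operatorname{\mathsf{add}}}
\newcommand{\thick}{\operatorname{\mathsf{thick}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\indx}{ind}
\DeclareMathOperator{\err}{err}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[Singularity categories and the Cartan determinant]
{Split Grothendieck groups of singularity categories and the Cartan determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Cartan determinant conjecture, graded algebra, Grothendieck group, idempotent subalgebra, index, singularity category}
\subjclass[2020]{Primary 16E20; Secondary 16E10, 16G10, 16W50, 18G80}

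\begin{abstract}
The Cartan determinant conjecture predicts that the Cartan matrix of an Artin algebra $A$ of finite global dimension has determinant $1$. Two classical methods prove cases of it. One uses a positive grading of $A$, and the other passes to a corner algebra $eAe$ that again has finite global dimension. In this article we combine them in a situation where neither hypothesis is made: only $eAe$ is graded, and it may have infinite global dimension.

We prove that $A$ has Cartan determinant $1$ if $eAe$ is positively graded and, for some $d\geq 2$, the positive degree extensions between the simple modules annihilated by $e$ lie in degrees $d,\ldots,2d-1$. No restriction is placed on the base ring or on the endomorphism rings of the simple modules. The proof attaches a sign to each Artin algebra whose singularity category is semisimple, using an index with values in a relative Grothendieck group. The conjecture itself is not settled here.
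\end{abstract}

\maketitle

\section{Introduction}

The Cartan matrix $C_{A}$ of an Artin algebra $A$ records the composition factors of the indecomposable projective modules. If $A$ has finite global dimension, then the projective resolutions of the simple modules provide an integral inverse of $C_{A}$, so $\det C_{A}=\pm1$; this goes back to Eilenberg \cite{Eilenberg}. The \emph{Cartan determinant conjecture} asserts that the value $-1$ does not occur. It has been proved in global dimension two \cite{Zacharia}, for positively graded algebras \cite{Wilson,Saorin}, for left serial rings \cite{BFVZ}, for rings with radical cube zero \cite{FZ}, for quasi-hereditary rings \cite{BF} and, recently, for representation-finite algebras \cite{Enomoto,ChenGuo}. See \cite[Sec.\ 1.1]{LSZ} for a recent account of its status.

Let us recall the two methods that are closest to ours. For unexplained notation, see Subsection~\ref{sec:conventions}.
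\begin{enumerate}[(\roman*)]
\item If $A$ is positively graded, then $C_{A}$ is the value at $q=1$ of an invertible matrix $C_{A}(q)$ over $\BZ[q]$ with $C_{A}(0)=1$. Its determinant is a unit of $\BZ[q]$, so it equals $1$. This is the argument of Wilson \cite{Wilson}.
\item If an idempotent $e$ annihilates just one simple module, and this module has projective dimension at most one, then $eAe$ has finite global dimension and the same Cartan determinant as $A$. Zacharia \cite{Zacharia} used this in an induction. Later reductions along idempotents and recollements appear in \cite{IP,QinHan}.
\end{enumerate}
The second method replaces $A$ by smaller algebras of finite global dimension. It stops when the simple module to be removed has self-extensions, since the corner algebra may then have infinite global dimension and a singular Cartan matrix. We show that the sign of $\det C_{A}$ can nevertheless be read off from $eAe$, provided that these self-extensions lie in a short range of degrees. A grading of $eAe$ then determines the sign. Our main result, proved in Section~\ref{sec:corners}, is the following.

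\begin{thmx}\label{thmx:A}
Let $A$ be an Artin algebra of finite global dimension and let $e\in A$ be a non-zero idempotent. Let $S$ be the direct sum of the simple $A$-modules annihilated by $e$. Suppose that
\begin{enumerate}[\emph{(\roman*)}]
\item there is an integer $d\geq2$ such that $\Ext^{i}_{A}(S,S)=0$ for every $i\geq1$ outside the range $d\leq i\leq 2d-1$; and
\item the algebra $eAe$ admits a positive grading.
\end{enumerate}
Then $\det C_{A}=1$.
\end{thmx}

The grading in (ii) is not required to extend to $A$, and the case $e=1$ is the graded case above. With $d=2$, condition (i) allows us to remove any set of simple modules of projective dimension at most three that have no first extensions between them. For example, the conjecture holds over a perfect field for all algebras of global dimension at most three and Loewy length at most six whose quiver is bipartite; see Corollary~\ref{cor:bipartite}. We stress that these are partial results. We neither prove nor disprove the conjecture in general, or even in global dimension three.

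Condition (i) forces the singularity category $\Dsg(eAe)$ to be semisimple. The same phenomenon is known for algebras with radical square zero by X.-W.\ Chen \cite{Chen}, and Kalck and Yang \cite{KY1,KY2} have described singularity categories of corner algebras as quotients of the kind we use. For an algebra $\Lambda$ with semisimple singularity category, the split Grothendieck group $\Ksp(\Dsg(\Lambda))$ is a torsion module over $\BZ[t^{\pm1}]$, where $t$ acts by suspension. Its zeroth Fitting ideal has a unique generator $\Delta_{\Lambda}(t)$ in $1+t\BZ[t]$. In Section~\ref{sec:sign} we prove:

\begin{thmx}\label{thmx:B}
Let $\Lambda$ be a positively graded Artin algebra with semisimple singularity category. Then $\det C_{\Lambda}=\Delta_{\Lambda}(-1)$. In particular, two such algebras with triangle equivalent singularity categories have the same Cartan determinant.
\end{thmx}

The ordinary Grothendieck group of $\Dsg(\Lambda)$ is the cokernel of $C_{\Lambda}$, so it gives this determinant only up to sign. For other results on singular equivalences and the conjecture, see \cite{ChenXi}.

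Theorem~\ref{thmx:B} is not enough for Theorem~\ref{thmx:A} when $\det C_{eAe}=0$. We therefore work with a larger group $\BK(\Lambda)$, which also remembers the projective modules. It receives an index that is additive on those triangles whose connecting morphism vanishes in $\Dsg(\Lambda)$. The use of an index with an error term is due to Palu \cite{Palu}, and its interpretation as a class in a Grothendieck group defined by a restricted family of triangles is found in \cite{PPPP,JS}. The action of the syzygy functor on a split Grothendieck group is familiar from Igusa and Todorov \cite{IT}.

The article has three further sections. In Section~\ref{sec:index} we define $\BK(\Lambda)$ and the index. In Section~\ref{sec:sign} we use presentations of $\BK(\Lambda)$ to define a sign $\tau(\Lambda)$, and we show that it is $1$ in the graded case. In Section~\ref{sec:corners} we show that $\tau(eAe)=\det C_{A}$ under condition (i), and we draw the consequences.

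\subsection{Conventions and notation}\label{sec:conventions}

\begin{enumerate}[(\roman*)]
\item Modules over an Artin algebra $\Lambda$ are finitely generated left modules. We write $\Omega X$ for the kernel of a projective cover $P(X)\to X$.

\item The Cartan matrix $C_{\Lambda}$ is the matrix of the map $K_{0}(\proj\Lambda)\to K_{0}(\rmod\Lambda)$. The bases consist of the indecomposable projective modules and of their simple tops, in the same order.

\item A \emph{positive grading} is an algebra grading $\Lambda=\bigoplus_{i\geq0}\Lambda_{i}$ with $\Lambda_{0}$ semisimple. In this case $\rad\Lambda=\bigoplus_{i>0}\Lambda_{i}$.

\item Complexes are indexed homologically, and $\Sigma$ is the suspension. An object of $\Db(\Lambda)$ is represented by a complex of projective modules that vanishes in low degrees and has bounded homology.

\item The singularity category $\Dsg(\Lambda)$ is the quotient of $\Db(\Lambda)$ by the perfect complexes. A morphism vanishes in $\Dsg(\Lambda)$ if and only if it factors through a perfect complex. For modules $X$ and $Y$ we have
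\begin{equation}\label{eqn:colimit}
\Hom_{\Dsg(\Lambda)}(X,Y)=\varinjlim_{k}\underline{\Hom}_{\Lambda}(\Omega^{k}X,\Omega^{k}Y),
\end{equation}
where $\underline{\Hom}$ denotes morphisms in the stable category, that is, modulo those factoring through projective modules; see \cite{KV} and \cite[Sec.\ 2]{Chen}.

\item We put $R=\BZ[t^{\pm1}]$. We regard $K_{0}(\proj\Lambda)$ as an $R$-module on which $t$ acts as $-1$.
\end{enumerate}

\section{An index relative to the singularity category}\label{sec:index}

Throughout this section $\Lambda$ is an Artin algebra.

\subsection{The relative Grothendieck group}

\begin{defn}\label{def:K}
The $R$-module $\BK(\Lambda)$ is the quotient of $R\otimes_{\BZ}\Ksp(\rmod\Lambda)$ by the submodule generated by
\begin{enumerate}[(\roman*)]
\item the elements $(1+t)[P]$, where $P$ is projective; and
\item the elements $[X]-[P]-t[X']$, where $0\to X'\to P\to X\to0$ is exact and $P$ is projective.
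\end{enumerate}
We write $G(\Lambda)$ for the cokernel of the canonical map $K_{0}(\proj\Lambda)\to\BK(\Lambda)$.
\end{defn}

Let $X$ be a complex of projective modules representing an object of $\Db(\Lambda)$, and put $Z_{m}(X)=\Coker(X_{m+1}\to X_{m})$. If $X$ has no homology in degrees greater than $m$, then there is an exact sequence $0\to Z_{m+1}(X)\to X_{m}\to Z_{m}(X)\to0$. Hence the following element does not depend on the choice of such an $m$.

\begin{defn}
The \emph{index} of $X$ is
\[
\indx(X)=\sum_{i<m}t^{i}[X_{i}]+t^{m}[Z_{m}(X)]\in\BK(\Lambda).
\]
\end{defn}

The index is additive on direct sums. It vanishes on contractible complexes, since for these $m$ can be taken arbitrarily small. Every complex is the direct sum of a contractible complex and a minimal one, and the latter is determined up to isomorphism by the homotopy type. Thus $\indx(X)$ depends only on the isomorphism class of $X$ in $\Db(\Lambda)$. Moreover, $\indx(\Sigma X)=t\indx(X)$, and the index of a module is its class.

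\begin{lem}\label{lem:G}
The index induces an isomorphism $\Ksp(\Dsg(\Lambda))\cong G(\Lambda)$ of $R$-modules, where $t$ acts on the left-hand side by $\Sigma$.
\end{lem}

\begin{proof}
For large $m$, a complex $X$ is isomorphic to $\Sigma^{m}Z_{m}(X)$ in $\Dsg(\Lambda)$, and the image of $\indx(X)$ in $G(\Lambda)$ is $t^{m}[Z_{m}(X)]$. If $X\cong X'$ in $\Dsg(\Lambda)$, then $Z_{m}(X)$ and $Z_{m}(X')$ have stably isomorphic $k$th syzygies for some $k$, by \eqref{eqn:colimit}. So they have the same class in $G(\Lambda)$, and the map is well defined. The relations in Definition~\ref{def:K} hold in $\Ksp(\Dsg(\Lambda))$, where projective modules vanish. Therefore sending a module to its own class defines an inverse.
\end{proof}

For a morphism $f\colon X\to Y$ in $\Db(\Lambda)$, we define the \emph{error term}
\[
\err(f)=\indx(\cone f)-\indx(Y)-t\indx(X).
\]
It is additive on direct sums of morphisms, it is unchanged when $f$ is composed with isomorphisms, and it vanishes when $f=0$.

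\begin{lem}\label{lem:error}
If $f-f'$ factors through a perfect complex, then $\err(f)=\err(f')$. Consequently, if $X\to Y\to Z\overset{\delta}{\to}\Sigma X$ is a triangle in $\Db(\Lambda)$ and $\delta$ vanishes in $\Dsg(\Lambda)$, then $\indx(Y)=\indx(X)+\indx(Z)$.
\end{lem}

\begin{proof}
We can represent $f$ and $f'$ by chain maps whose difference factors through a bounded complex of projective modules. Their mapping cones have the same terms, and they have the same differentials in high degrees. Hence they have the same index. For the last claim, $\cone\delta\cong\Sigma Y$ and $\err(\delta)=\err(0)=0$.
\end{proof}

\subsection{Semisimple singularity categories}

\begin{defn}
A morphism $f$ in an additive category is \emph{regular} if $fgf=f$ for some morphism $g$. We say that $\Dsg(\Lambda)$ is \emph{semisimple} if all its morphisms are regular.
\end{defn}

\begin{setup}\label{setup:semisimple}
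For the rest of Section~\ref{sec:index} and in Section~\ref{sec:sign}, we assume that $\Dsg(\Lambda)$ is semisimple.
\end{setup}

By \eqref{eqn:colimit}, for each homomorphism $f$ of $\Lambda$-modules there is then an integer $k$ such that $\Omega^{k}f$ is regular in the stable category.

\begin{prop}\label{prop:specialise}
Sending $t$ to $-1$ and each module to its class gives an isomorphism
\[
\BK(\Lambda)/(1+t)\BK(\Lambda)\cong K_{0}(\rmod\Lambda).
\]
\end{prop}

\begin{proof}
The map is clearly well defined. To construct its inverse, we must show that $[Y]\equiv[X]+[Z]$ modulo $1+t$ for each exact sequence $0\to X\overset{f}{\to}Y\to Z\to0$. Since $\cone f\cong Z$, this says that $\err(f)\in(1+t)\BK(\Lambda)$.

Lift $f$ to a chain map between minimal projective resolutions. Deleting the terms of degree less than $k$ changes $\indx(\cone f)$ and $\indx(Y)+t\indx(X)$ by the same element. Thus $\err(f)=t^{k}\err(g)$, where $g=\Omega^{k}f$, and we choose $k$ so that $g$ is regular in the stable category. By Lemma~\ref{lem:error}, we may alter $g$ by a map that factors through a projective module. In particular, we may discard the projective summands of its source and target.

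Idempotents split in the stable category, so there $g$ is isomorphic to a morphism
\[
1_{N}\oplus0\colon N\oplus U\to N\oplus V,
\]
where $N$, $U$ and $V$ have no non-zero projective summands. A stable isomorphism between modules without non-zero projective summands is an isomorphism. Applying Lemma~\ref{lem:error} once more, we obtain $\err(g)=\err(1_{N})=-(1+t)[N]$.
\end{proof}

\begin{lem}\label{lem:finite}
There is a finite set $\CX$ of pairwise non-isomorphic, indecomposable, non-projective modules with the following properties.
\begin{enumerate}[\emph{(\roman*)}]
\item Each $X\in\CX$ is a direct summand of a syzygy of $\Lambda/\rad\Lambda$.
\item For each $X\in\CX$ we have $\Omega X\in\add(\CX\cup\{\Lambda\})$.
\item Each module has a syzygy in $\add(\CX\cup\{\Lambda\})$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $0\to X\overset{f}{\to}Y\overset{p}{\to}Z\to0$ be exact, and choose $g$ with $fgf=f$ in $\Dsg(\Lambda)$. Then $(1-fg)f=0$, so $1-fg$ factors through $p$. Hence $1_{Y}$ factors through $X\oplus Z$ in $\Dsg(\Lambda)$.

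Put $T=\Lambda/\rad\Lambda$. By induction on length, the identity of any module $Y$ factors in $\Dsg(\Lambda)$ through a direct sum of copies of $T$. So \eqref{eqn:colimit} shows that
\begin{equation}\label{eqn:summand}
\Omega^{k}Y\in\add(\Omega^{k}T\oplus\Lambda)\qquad\text{for all large }k.
\end{equation}
Taking $Y=\Omega T$, we find an $m$ with $\Omega^{m+1}T\in\add(\Omega^{m}T\oplus\Lambda)$. Let $\CX$ represent the indecomposable non-projective summands of $\Omega^{m}T$. Then (i) and (ii) hold. By (ii) we have $\Omega^{k}T\in\add(\CX\cup\{\Lambda\})$ for all $k\geq m$, so (iii) follows from \eqref{eqn:summand}.
\end{proof}

\section{The sign \texorpdfstring{$\tau(\Lambda)$}{tau}}\label{sec:sign}

We remain in Setup~\ref{setup:semisimple}. Let $n$ be the number of simple $\Lambda$-modules, and abbreviate $K=K_{0}(\proj\Lambda)$.

\subsection{Admissible presentations}

\begin{defn}\label{def:admissible}
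An \emph{admissible presentation} of $\BK(\Lambda)$ is an exact sequence of $R$-modules
\begin{equation}\label{eqn:presentation}
0\longrightarrow R^{r}\overset{\alpha}{\longrightarrow}R^{r}\oplus K\overset{\beta}{\longrightarrow}\BK(\Lambda)\longrightarrow0
\end{equation}
such that $\beta$ restricts to the canonical map on $K$, and the component $a(t)\colon R^{r}\to R^{r}$ of $\alpha$ satisfies $\det a(t)\in1+t\BZ[t]$.
\end{defn}

Let $\CX$ be as in Lemma~\ref{lem:finite}. Let $D$ be the square matrix whose entry $D_{X'X}$ is the multiplicity of $X'$ as a summand of $\Omega X$, for $X,X'\in\CX$.

\begin{lem}\label{lem:existence}
There is an admissible presentation with $R^{r}=R^{\CX}$, in which $\beta$ sends the basis element $X$ to $[X]$ and
\[
\alpha(X)=[X]-[P(X)]-t[\Omega X].
\]
Here the right-hand side is expanded in terms of $\CX$ and projective modules, so that $a(t)=1-tD$.
\end{lem}

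\begin{proof}
An epimorphism from a projective module is the direct sum of a projective cover and a map $P\to0$. Hence $\BK(\Lambda)$ is generated by $K$ and the indecomposable non-projective modules $X$, subject to one relation $[X]=[P(X)]+t[\Omega X]$ for each such $X$.

Define the depth of $X$ to be the least $k$ with $\Omega^{k}X\in\add(\CX\cup\{\Lambda\})$. If $X\notin\CX$, then its relation expresses $[X]$ in terms of projective modules and generators of smaller depth. So these generators can be eliminated together with their relations. What remains is the stated presentation. The map $\alpha$ is injective because $\det(1-tD)\neq0$.
\end{proof}

\begin{rem}\label{rem:consequences}
In any admissible presentation $a(t)$ is injective. Therefore $K\to\BK(\Lambda)$ is injective, and $G(\Lambda)\cong\Coker a(t)$. The zeroth Fitting ideal of $G(\Lambda)$ is thus generated by $\det a(t)$. The units of $R$ are the elements $\pm t^{m}$, so this is its only generator in $1+t\BZ[t]$. By Lemma~\ref{lem:G}, it is the polynomial $\Delta_{\Lambda}(t)$ of the introduction.
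\end{rem}

Reduce \eqref{eqn:presentation} modulo $1+t$. By Proposition~\ref{prop:specialise} we obtain an exact sequence
\begin{equation}\label{eqn:reduced}
0\longrightarrow\BZ^{r}\overset{\bar\alpha}{\longrightarrow}\BZ^{r}\oplus\BZ^{n}\overset{\bar\beta}{\longrightarrow}K_{0}(\rmod\Lambda)=\BZ^{n}\longrightarrow0,
\end{equation}
where $\bar\alpha$ is injective by a count of ranks. Choose $\sigma$ with $\bar\beta\sigma=1$. Then the square matrix $(\,\bar\alpha\;\;\sigma\,)$ is invertible over $\BZ$. Its determinant does not depend on $\sigma$, and we call it the \emph{sign} of the presentation. Writing $\bar\beta=(\,b\;\;C_{\Lambda}\,)$, we have
\begin{equation}\label{eqn:blocks}
\begin{pmatrix}1&0\\ b&C_{\Lambda}\end{pmatrix}(\,\bar\alpha\;\;\sigma\,)=\begin{pmatrix}a(-1)&*\\0&1\end{pmatrix}.
\end{equation}

\begin{prop}\label{prop:independent}
All admissible presentations of $\BK(\Lambda)$ have the same sign.
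\end{prop}

\begin{proof}
Let $(r,\alpha,\beta)$ and $(r',\alpha',\beta')$ be admissible presentations. Consider
\[
\beta''\colon R^{r}\oplus R^{r'}\oplus K\to\BK(\Lambda),
\]
which restricts to $\beta$ on $R^{r}\oplus K$ and to $\beta'$ on $R^{r'}\oplus K$. Choose an $R$-linear map $\psi\colon R^{r'}\to R^{r}\oplus K$ such that $\beta\psi$ is the restriction of $\beta'$. For $x\in R^{r}$ and $y\in R^{r'}$, put
\[
\alpha_{1}(x,y)=\alpha(x)+y-\psi(y).
\]
The unipotent automorphism of $R^{r}\oplus R^{r'}\oplus K$ that sends $y$ to $y+\psi(y)$ and fixes $R^{r}\oplus K$ transforms $(\alpha_{1},\beta'')$ into the direct sum of $(\alpha,\beta)$ and the identity of $R^{r'}$. Hence $(\alpha_{1},\beta'')$ is an admissible presentation with the same sign as $(\alpha,\beta)$. In the same way we obtain an admissible presentation $(\alpha_{2},\beta'')$ with the same sign as $(\alpha',\beta')$.

Both $\alpha_{1}$ and $\alpha_{2}$ are isomorphisms onto the kernel of $\beta''$, so $\alpha_{2}=\alpha_{1}U$ for some $U\in\mathrm{GL}_{r+r'}(R)$. Their free components both have determinant $\Delta_{\Lambda}(t)$, by Remark~\ref{rem:consequences}. Thus $\det U=1$, and the two signs agree.
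\end{proof}

\begin{defn}
We denote by $\tau(\Lambda)\in\{\pm1\}$ the common sign of the admissible presentations of $\BK(\Lambda)$.
\end{defn}

Taking determinants in \eqref{eqn:blocks} gives
\begin{equation}\label{eqn:tau}
\tau(\Lambda)\det C_{\Lambda}=\Delta_{\Lambda}(-1).
\end{equation}
Note that $\tau(\Lambda)$ is defined even when both sides vanish. If $\Lambda$ has finite global dimension, then we may take $\CX=\varnothing$, and so $\tau(\Lambda)=\det C_{\Lambda}$.

\subsection{The graded case}

We use two theorems of Gordon and Green \cite[Thms.\ 3.2 and 4.1]{GG} on finitely generated modules over a graded Artin algebra. An indecomposable graded module remains indecomposable when the grading is forgotten. Two indecomposable graded modules with isomorphic underlying modules are isomorphic up to a shift of degrees.

\begin{thm}\label{thm:graded}
If $\Lambda$ is positively graded, then $\tau(\Lambda)=1$.
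\end{thm}

\begin{proof}
Definition~\ref{def:K} makes sense for graded modules and maps of degree zero. It produces a module $\BK^{\mathrm{gr}}$ over $R[q^{\pm1}]$, where $q$ raises degrees by one. The index and the error term are defined as before.

Let $f$ be a map of degree zero, and take syzygies using graded projective covers. For some $k$, the map $\Omega^{k}f$ is regular in the ungraded stable category. The maps that factor through a projective module are those that factor through the graded projective cover of the target, so they form a homogeneous subgroup. Taking components of degree zero, we see that $\Omega^{k}f$ is regular in the graded stable category. Hence the proof of Proposition~\ref{prop:specialise} applies. It identifies $\BK^{\mathrm{gr}}/(1+t)\BK^{\mathrm{gr}}$ with the Grothendieck group of graded modules. This is the free $\BZ[q^{\pm1}]$-module on the simple modules placed in degree zero.

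The syzygies of $\Lambda/\rad\Lambda$ are graded. By Lemma~\ref{lem:finite}(i) and the theorems of Gordon and Green, each $X\in\CX$ has a grading, and we normalise it so that its lowest non-zero degree is $0$. The same theorems and Lemma~\ref{lem:finite}(iii) show that every graded module has a syzygy that is a direct sum of shifts of modules in $\CX$ and of projective modules. So the proof of Lemma~\ref{lem:existence} applies as well. Putting $t=-1$, we obtain an exact sequence
\begin{equation}\label{eqn:graded}
\BZ[q^{\pm1}]^{\CX}\overset{\alpha_{q}}{\longrightarrow}\BZ[q^{\pm1}]^{\CX}\oplus\BZ[q^{\pm1}]^{n}\overset{\beta_{q}}{\longrightarrow}\BZ[q^{\pm1}]^{n}\longrightarrow0.
\end{equation}
At $q=1$ it specialises to the sequence \eqref{eqn:reduced} of the presentation in Lemma~\ref{lem:existence}.

Choose a section $\sigma_{q}$ of $\beta_{q}$. The square matrix $(\,\alpha_{q}\;\;\sigma_{q}\,)$ is surjective, so its determinant $\tau(q)$ is a unit of $\BZ[q^{\pm1}]$, and $\tau(1)=\tau(\Lambda)$. The calculation \eqref{eqn:blocks} gives
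\begin{equation}\label{eqn:graded-det}
\tau(q)\det C_{\Lambda}(q)=\det(1+D(q)),
\end{equation}
where $C_{\Lambda}(q)$ and $D(q)$ are the graded versions of $C_{\Lambda}$ and $D$.

Since $\Lambda_{0}$ is semisimple, $C_{\Lambda}(q)$ is a matrix over $\BZ[q]$ with $C_{\Lambda}(0)=1$. For $X\in\CX$, the module $P(X)$ is concentrated in non-negative degrees, so $\Omega X\subseteq\rad P(X)$ is concentrated in positive degrees. Thus $D(q)$ has entries in $q\BZ[q]$. Both determinants in \eqref{eqn:graded-det} therefore lie in $1+q\BZ[q]$. As $\tau(q)=\pm q^{m}$ for some $m$, we conclude that $\tau(q)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmx:B}]
The formula follows from \eqref{eqn:tau} and Theorem~\ref{thm:graded}. A triangle equivalence induces an $R$-linear isomorphism of split Grothendieck groups, so it preserves $\Delta_{\Lambda}(t)$.
\end{proof}

\section{Corner algebras}\label{sec:corners}

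We now drop Setup~\ref{setup:semisimple} and work in the following situation. No grading is assumed until Subsection~\ref{sec:applications}.

\begin{setup}\label{setup:corner}
Let $A$ be an Artin algebra of finite global dimension, let $e\in A$ be a non-zero idempotent, and put $\Lambda=eAe$. Number the simple $A$-modules $S_{1},\ldots,S_{r+n}$ so that $eS_{j}=0$ precisely when $j\leq r$. Let $P_{j}$ be the projective cover of $S_{j}$, and put
\[
S=S_{1}\oplus\cdots\oplus S_{r},\qquad P=P_{1}\oplus\cdots\oplus P_{r}.
\]
We assume that there is an integer $d\geq2$ such that $\Ext^{i}_{A}(S,S)=0$ for all $i\geq1$ outside the range $d\leq i\leq2d-1$.
\end{setup}

The modules $eP_{j}$ and $eS_{j}$ with $j>r$ are the indecomposable projective and the simple $\Lambda$-modules. Let $F^{j}_{\bullet}$ be the minimal projective resolution of $S_{j}$. For $j,l\leq r$, let $m_{lj}^{(i)}$ be the multiplicity of $P_{l}$ in $F^{j}_{i}$. If $i\geq1$, then this number vanishes unless $d\leq i\leq2d-1$. Hence the $r\times r$ matrix $Y(t)$ with entries
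\[
Y_{lj}(t)=\sum_{i\geq1}m_{lj}^{(i)}t^{i-1}
\]
has all its entries in $t\BZ[t]$.

\subsection{The singularity category of the corner}

Put $\CQ=\Db(A)/\thick(Ae)$, and let $\CS$ be the thick subcategory of $\CQ$ generated by $S$. We use three facts.
\begin{enumerate}[label=(Q\arabic*)]
\item\label{Q1} We have $\Hom_{\CQ}(\Sigma^{i}P,S)=\Hom_{\Db(A)}(\Sigma^{i}P,S)$, which is zero for $i\neq0$. This holds because there are no non-zero morphisms from $\thick(Ae)$ to $S$. Hence, for each $X\in\CS$, the group $\Hom_{\CQ}(\Sigma^{i}P,X)$ vanishes for all but finitely many $i$.
\item\label{Q2} We have $\Hom_{\CQ}(P,\Sigma^{i}P)=0$ for $i>0$. Indeed, the image of the silting object $A$ in the silting reduction $\CQ$ is a silting object; see \cite[Thm.\ 3.7]{IY}.
\item\label{Q3} Multiplication by $e$ induces a triangle functor $\Phi\colon\CQ\to\Dsg(\Lambda)$, and $\Phi$ induces an equivalence $\CQ/\CS\to\Dsg(\Lambda)$; see \cite[Prop.\ 3.3]{KY1}.
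\end{enumerate}

Fix $j\leq r$, and let $T_{k}$ be the complex $F^{j}_{k}\to\cdots\to F^{j}_{1}$, with $F^{j}_{1}$ in degree $0$. We put $T_{k}=0$ for $k\leq0$. For large $k$ we have $T_{k}\cong\rad P_{j}$ in $\Db(A)$, and for $k\geq1$ there are triangles
\begin{equation}\label{eqn:truncations}
T_{k-1}\longrightarrow T_{k}\longrightarrow\Sigma^{k-1}F^{j}_{k}\overset{\delta_{k}}{\longrightarrow}\Sigma T_{k-1}.
\end{equation}

\begin{lem}\label{lem:split}
\begin{enumerate}[\emph{(\roman*)}]
\item The map $\End_{A}(P)\to\End_{\CQ}(P)$ is surjective, and its kernel is the radical. In particular, $\End_{\CQ}(P)$ is the product of the division rings $\End_{\CQ}(P_{l})$ with $l\leq r$.
\item Each $\delta_{k}$ vanishes in $\CQ$. Hence, in $\CQ$ we have
\[
\rad P_{j}\cong\bigoplus_{i\geq1}\bigoplus_{l\leq r}(\Sigma^{i-1}P_{l})^{m_{lj}^{(i)}}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eqn:truncations}, the object $\rad P$ of $\CQ$ is an iterated extension of objects in $\add\Sigma^{l}P$ with $l\geq d-1$. So \ref{Q2} gives $\Hom_{\CQ}(\Sigma^{i}P,\rad P)=0$ for $i\leq d-2$. From the triangle $\rad P\to P\to S\to\Sigma\rad P$ we deduce that
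\[
\Hom_{\CQ}(\Sigma^{i}P,P)\cong\Hom_{\CQ}(\Sigma^{i}P,S)\qquad\text{for }i\leq d-2.
\]
By \ref{Q1}, the case $i=0$ proves (i), and we also obtain
\begin{equation}\label{eqn:gap}
\Hom_{\CQ}(\Sigma^{i}P,P)=0\qquad\text{for }1\leq i\leq d-2.
\end{equation}

For (ii), we may assume that $d\leq k\leq2d-1$, as otherwise $F^{j}_{k}$ is zero in $\CQ$. The composite of $\delta_{k}$ with $\Sigma T_{k-1}\to\Sigma^{k-1}F^{j}_{k-1}$ is, up to sign and suspension, a differential of the minimal resolution. It is a radical morphism, so it vanishes in $\CQ$ by (i). Thus $\delta_{k}$ factors through $\Sigma T_{k-2}$ in $\CQ$. This object is an iterated extension of objects in $\add\Sigma^{l}P$ with $d\leq l\leq k-2$. For these $l$ we have $1\leq k-1-l\leq d-2$. Hence $\Hom_{\CQ}(\Sigma^{k-1}P,\Sigma T_{k-2})=0$ by \eqref{eqn:gap}, and $\delta_{k}=0$.
\end{proof}

Let $\CE$ be the full subcategory of $\CQ$ consisting of the finite direct sums of objects $\Sigma^{l}P_{j}$, with $j\leq r$ and $l\in\BZ$. We call $l$ the \emph{degree} of the summand $\Sigma^{l}P_{j}$.

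\begin{lem}\label{lem:raise}
For $X\in\CE$ and $N\in\BZ$, there is a morphism $\varepsilon\colon X'\to X$ in $\CE$ such that
\begin{enumerate}[\emph{(\roman*)}]
\item all summands of $X'$ have degree at least $N$;
\item the morphism $\Phi(\varepsilon)$ is invertible; and
\item if all summands of $W\in\CE$ have degree at least $N$, then every morphism $W\to X$ factors through $\varepsilon$.
\end{enumerate}
\end{lem}

\begin{proof}
Replace a summand $\Sigma^{l}P_{j}$ with $l<N$ by $\Sigma^{l}\rad P_{j}$. The latter lies in $\CE$ and has summands of degree greater than $l$, by Lemma~\ref{lem:split}(ii). The resulting morphism to $X$ has cone $\Sigma^{l}S_{j}$, so it satisfies (ii). It satisfies (iii) by \ref{Q1}. Treating the degrees below $N$ in increasing order, we reach (i) after finitely many replacements.
\end{proof}

\begin{prop}\label{prop:semisimple}
The category $\Dsg(\Lambda)$ is semisimple, and each of its objects is isomorphic to $\Phi(X)$ for some $X\in\CE$.
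\end{prop}

\begin{proof}
Let $X,X_{1}\in\CE$. By \ref{Q3}, a morphism $\Phi(X)\to\Phi(X_{1})$ has the form $\Phi(u)\Phi(s)^{-1}$, where $s\colon W\to X$ has its cone in $\CS$. Take $\varepsilon\colon X'\to X$ as in Lemma~\ref{lem:raise}. For large $N$ there is no non-zero morphism from $X'$ to the cone of $s$, by \ref{Q1}, so $\varepsilon$ factors through $s$. Hence the given morphism is $\Phi(g)\Phi(\varepsilon)^{-1}$ for some morphism $g\colon X'\to X_{1}$ in $\CE$.

We claim that $\Phi(g)$ is isomorphic to the direct sum of an identity morphism and a zero morphism, both between objects of $\Phi(\CE)$. We argue by induction on the number of summands of $X'$, the case $X'=0$ being clear. Let $\Sigma^{l}P_{j}$ be a summand of $X'$ of least degree. By Lemma~\ref{lem:raise}, we may assume that all summands of $X_{1}$ have degree at least $l$. By \ref{Q2}, the restriction of $g$ to $\Sigma^{l}P_{j}$ then has non-zero components only in degree $l$. By Lemma~\ref{lem:split}(i), either all these components vanish or one of them is invertible. In the first case $g$ has the direct summand $\Sigma^{l}P_{j}\to0$. In the second, row and column operations split off the identity of $\Sigma^{l}P_{j}$. In both cases the remaining morphism lies in $\CE$ and its source has fewer summands. This proves the claim.

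It follows that every morphism between objects of $\Phi(\CE)$ is regular, and that its cone is isomorphic to an object of $\Phi(\CE)$. So the closure of $\Phi(\CE)$ under isomorphisms is a triangulated subcategory. It contains the images of all projective $A$-modules. Since $A$ has finite global dimension and $\Phi$ is essentially surjective, it is all of $\Dsg(\Lambda)$.
\end{proof}

\subsection{The sign of the corner}

By Proposition~\ref{prop:semisimple}, the results of Section~\ref{sec:sign} apply to $\Lambda$. We identify $K_{0}(\proj A)$ with $\BZ^{r}\oplus K$, where $K=K_{0}(\proj\Lambda)$, by sending $P_{j}$ to the $j$th basis vector $v_{j}$ for $j\leq r$ and to $[eP_{j}]$ for $j>r$. Write $\langle F\rangle\in R^{r}\oplus K$ for the element corresponding to a projective $A$-module $F$. Define $R$-linear maps $\alpha\colon R^{r}\to R^{r}\oplus K$ and $\beta\colon R^{r}\oplus K\to\BK(\Lambda)$ by
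\[
\alpha(v_{j})=\langle P_{j}\rangle-\sum_{i\geq1}t^{i-1}\langle F^{j}_{i}\rangle
\qquad\text{and}\qquad
\beta\langle F\rangle=[eF].
\]

\begin{prop}\label{prop:presentation}
The maps $\alpha$ and $\beta$ form an admissible presentation of $\BK(\Lambda)$.
\end{prop}

\begin{proof}
The free component of $\alpha$ is $a(t)=1-Y(t)$. Its determinant lies in $1+t\BZ[t]$, so $\alpha$ is injective.

Multiply the triangles \eqref{eqn:truncations} by $e$. Their connecting morphisms vanish in $\Dsg(\Lambda)$ by Lemma~\ref{lem:split}(ii). Since $eP_{j}=e\rad P_{j}$ for $j\leq r$, Lemma~\ref{lem:error} gives
\[
[eP_{j}]=\sum_{i\geq1}t^{i-1}[eF^{j}_{i}]
\]
in $\BK(\Lambda)$. Thus $\beta\alpha=0$. As $K\to\BK(\Lambda)$ is injective by Remark~\ref{rem:consequences}, it remains to show that the induced map
\[
\gamma\colon\Coker a(t)\longrightarrow G(\Lambda)\cong\Ksp(\Dsg(\Lambda)),\qquad v_{j}\longmapsto[\Phi(P_{j})],
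\]
is bijective. It is surjective by Proposition~\ref{prop:semisimple}.

For injectivity, we attach to $X\in\CQ$ the vector $h(X)$ with entries
\[
h(X)_{l}=\sum_{i\in\BZ}t^{i}\dim\Hom_{\CQ}(\Sigma^{i}P_{l},X)\qquad(l\leq r),
\]
where dimensions are taken over the division ring $\End_{\CQ}(P_{l})$. By \ref{Q1}, the map $\Hom_{\CQ}(\Sigma^{i}P,P_{j})\to\Hom_{\CQ}(\Sigma^{i}P,S_{j})$ is surjective for every $i$. So Lemma~\ref{lem:split}(ii) gives
\[
h(P_{j})=v_{j}+\sum_{l\leq r}Y_{lj}(t)h(P_{l}).
\]
There are no terms with $i<0$, by \ref{Q2}. Since $Y(t)$ is divisible by $t$, induction on $i$ shows that all the dimensions are finite and that $h(P_{j})=a(t)^{-1}v_{j}$. Every object of $\CQ$ is an iterated extension of objects of $\CE$. Hence $h(X)$ lies in $\BZ((t))^{r}$ for all $X\in\CQ$.

A morphism with cone in $\CS$ induces isomorphisms on $\Hom_{\CQ}(\Sigma^{i}P,-)$ for all but finitely many $i$. By \ref{Q3}, the class of $h(X)$ modulo $R^{r}$ therefore depends only on the isomorphism class of $\Phi(X)$. We obtain an $R$-linear map
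\[
\bar h\colon\Ksp(\Dsg(\Lambda))\longrightarrow\BZ((t))^{r}/R^{r}.
\]
The composite $\bar h\gamma$ sends the class of $x\in R^{r}$ to the class of $a(t)^{-1}x$. It is injective, so $\gamma$ is injective.
\end{proof}

\begin{thm}\label{thm:corner}
In Setup~\ref{setup:corner}, we have $\det C_{A}=\tau(eAe)$.
\end{thm}

\begin{proof}
We compute the sign of the presentation in Proposition~\ref{prop:presentation}. For $1\leq j\leq r+n$, put
\[
w_{j}=\sum_{i\geq0}(-1)^{i}\langle F^{j}_{i}\rangle\in\BZ^{r}\oplus\BZ^{n}.
\]
These vectors are the columns of $C_{A}^{-1}$. For $j\leq r$ we have $\bar\alpha(v_{j})=w_{j}$. Multiplication by $e$ is exact, so for $j>r$ we have $\bar\beta(w_{j})=[eS_{j}]$. Hence we may take $w_{r+1},\ldots,w_{r+n}$ as the columns of $\sigma$. Then $(\,\bar\alpha\;\;\sigma\,)=C_{A}^{-1}$, and so $\tau(eAe)=\det C_{A}^{-1}=\det C_{A}$.
\end{proof}

\subsection{Applications to the conjecture}\label{sec:applications}

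\begin{proof}[Proof of Theorem~\ref{thmx:A}]
Condition (i) places us in Setup~\ref{setup:corner}. Theorems~\ref{thm:corner} and \ref{thm:graded} then give $\det C_{A}=\tau(eAe)=1$.
\end{proof}

\begin{cor}\label{cor:one-vertex}
Let $A$ be a finite-dimensional algebra of finite global dimension over an algebraically closed field. Let $e$ be a non-zero idempotent that annihilates exactly one simple module $S$, up to isomorphism. If $S$ has projective dimension at most three and $eAe$ admits a positive grading, then $\det C_{A}=1$.
\end{cor}

\begin{proof}
The no loop theorem \cite{Igusa} states that $\Ext^{1}_{A}(S,S)=0$ for every simple module over such an algebra $A$. So Theorem~\ref{thmx:A} applies with $d=2$.
\end{proof}

We say that the quiver of $A$ is \emph{bipartite} if the simple modules can be divided into two classes so that $\Ext^{1}_{A}$ vanishes on each pair of modules, distinct or not, from the same class.

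\begin{cor}\label{cor:bipartite}
Let $A$ be a finite-dimensional algebra over a perfect field, with global dimension at most three. Then $\det C_{A}=1$ in each of the following cases.
\begin{enumerate}[\emph{(\roman*)}]
\item There is a non-zero idempotent $e$ such that $(\rad eAe)^{3}=0$ and there are no first extensions between the simple modules annihilated by $e$.
\item The quiver of $A$ is bipartite and $(\rad A)^{6}=0$.
\end{enumerate}
\end{cor}

\begin{proof}
In case (i), put $\Lambda=eAe$ and $J=\rad\Lambda$. The field is perfect, so $\Lambda=\Lambda_{0}\oplus J$ for a separable subalgebra $\Lambda_{0}$, and $J^{2}$ has a $\Lambda_{0}$-bimodule complement $\Lambda_{1}$ in $J$. As $J^{3}=0$, the decomposition $\Lambda=\Lambda_{0}\oplus\Lambda_{1}\oplus J^{2}$ is a positive grading. Now apply Theorem~\ref{thmx:A} with $d=2$.

In case (ii), choose a non-empty class of simple modules, and choose $e$ so that it annihilates exactly the modules in the other class. There are no first extensions within the chosen class, so $\rad eAe=e(\rad A)e$ is contained in $(\rad A)^{2}$. Hence $(\rad eAe)^{3}=0$, and (i) applies.
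\end{proof}

\begin{rem}
We close by indicating where the method stops.
\begin{enumerate}[(\roman*)]
\item If $\Ext^{i}_{A}(S,S)=0$ for all $i\geq1$, then $Y(t)=0$. In this case Proposition~\ref{prop:presentation}, Theorem~\ref{thm:corner} and \eqref{eqn:tau} give $\det C_{A}=\det C_{eAe}$, as in the classical reduction. In general they give
\[
\det C_{eAe}=\det C_{A}\cdot\det(1-Y(-1)).
\]
This identity alone is Jacobi's formula for complementary minors. What Theorem~\ref{thm:corner} adds is that $\det C_{A}$ is determined by the algebra $eAe$.

\item The bound $2d-1$ was used only to show that the morphisms $\delta_{k}$ vanish. In degree $2d$, Yoneda products can obstruct this, and our proof that $\Dsg(eAe)$ is semisimple no longer applies.

\item We do not know whether $\tau(\Lambda)=1$ for every Artin algebra $\Lambda$ with semisimple singularity category. An affirmative answer would contain the Cartan determinant conjecture as the case $\Dsg(\Lambda)=0$.
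\end{enumerate}
\end{rem}

\end{document}
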